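\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Optimally pseudorandom $K_4$-free graphs\\ from the cross product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Ihringer, and Van Maldeghem recently found optimally pseudorandom $K_4$-free graphs
of order $n$ and degree $\Theta(n^{4/5})$. Their proof rests on the split Cayley hexagon,
its spectrum, and a configuration that it is known to avoid.
We give a short proof that needs none of these.
The graph is defined by the equation $y'-y=x\times x'$.
Its eigenvalues are small because a quadratic has at most two roots,
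and it has no $K_4$ because eight vectors in dimension seven are dependent.
\end{abstract}

\section{Introduction}

An \textit{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency
eigenvalues, apart from the trivial eigenvalue $d$, lie in $[-\lambda,\lambda]$.
A family of such graphs is \textit{optimally pseudorandom} when $\lambda=O(\sqrt d)$.
If its members are also $K_k$-free, then
\[
 d=O\left(n^{1-\frac{1}{2k-3}}\right),
\]
see the survey \cite{KS}. Alon \cite{Alon} attained this bound for $k=3$.
Bishnoi, Ihringer, and Pepe \cite{BIP} reached $d=\Theta(n^{1-1/(k-1)})$ for all $k$.
In September 2026, Han, Ihringer, and Van Maldeghem \cite{HIV} attained the bound for $k=4$.
We reprove their theorem, for the same values of $n$ and with explicit constants.

\begin{Theorem}\label{thm:main}
For every prime power $q\equiv2\pmod3$ there is a $K_4$-free $(n,d,\lambda)$-graph with
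\[
 n=q^5,\qquad d=2\lfloor q^2/4\rfloor(q-1)^2,\qquad \lambda=18q^2 .
\]
In particular, there are optimally pseudorandom $K_4$-free graphs with $d=\Theta(n^{4/5})$.
\end{Theorem}

The applications listed in \cite{HIV}, among them an explicit lower bound on the Ramsey number
$r(4,t)$ with exponent $5/3$, follow as they do there.

The argument in \cite{HIV} quotes three results: the existence of the split Cayley hexagon,
the eigenvalues of its distance graphs \cite{BCN}, and the absence of \textit{Kantor
configurations} in its dual for $q\equiv2\pmod3$ \cite[Remark 3.7.13]{HVM}.
The last of these, which underlies Kantor's generalized quadrangles \cite{Kantor},
is the reason why the graph has no $K_4$, and it is not proved in \cite{HIV}.
The proof below uses only linear algebra and Parseval's identity.
One formula (Lemma~\ref{lem:walk}) takes the place of both the hexagon axioms and the quoted
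result on configurations, and one application of Cauchy--Schwarz (Lemma~\ref{lem:link})
takes the place of the spectrum.

The graph is essentially that of \cite{HIV} in other coordinates, see Appendix~\ref{app}.
The red--blue coloring, and the passage from it to the eigenvalues via $A=CD+DC$,
are also taken from \cite{HIV}. Equation \eqref{eq:link} is a discrete form of the
Cartan--Engel distribution; Bor and Hern\'andez Lamoneda \cite{BH} study its polygons
on the real quadric $x\cdot y=1$. Characters have been used to bound the eigenvalues of
similar algebraically defined graphs in \cite{MSW,GT}, and the dimension count in
Section~\ref{sec:K4} is the one familiar from Cayley--Menger determinants.
Our contribution is the pair of direct arguments in Lemma~\ref{lem:link} and Section~\ref{sec:K4}.

\section{The construction}

Let $q$ be any prime power. We use the usual dot and cross products on $\F_q^3$,
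and write $u\wedge v=u_1v_2-u_2v_1$ for $u,v\in\F_q^2$.
A \textit{point} is an element of the $5$-dimensional vector space
\[
 V=\{(x,y)\in\F_q^3\times\F_q^3 : x_3=y_3\}.
\]
For $p=(x,y)$, put $\pi(p)=(x_1,x_2)$ and $Q(p)=x\cdot y$.
Call $p=(x,y)$ and $p'=(x',y')$ \textit{linked} if
\begin{align}
 y'-y=x\times x'. \label{eq:link}
\end{align}
This relation is reflexive and symmetric, and it implies $Q(p'-p)=0$.
The third coordinate of \eqref{eq:link} reads
\begin{align}
 x_3'-x_3=\pi(p)\wedge\pi(p'). \label{eq:third}
\end{align}

\begin{Lemma}\label{lem:basic}
For $p\in V$ and $u\in\F_q^2$, exactly one point $p'$ with $\pi(p')=u$ is linked to $p$.
If two distinct points are linked, then so are any two points of the affine line through them.
\end{Lemma}
\begin{proof}
Given $p$ and $u$, Equation \eqref{eq:third} determines $x_3'$, and then \eqref{eq:link}
determines $y'$. If $p,p'$ are linked, then for the pair $p+s(p'-p)$, $p+t(p'-p)$
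both sides of \eqref{eq:link} equal $(t-s)\,x\times x'$.
\end{proof}

By a \textit{line} we mean an affine line of $V$ whose points are pairwise linked and on which
$x_1$ is not constant. For a line $L$, let $L(t)$ be its point with $x_1=t$.
Its \textit{direction} $v_L=\pi(L(1)-L(0))$ has first coordinate $1$, so there are $q$ directions.
By Lemma~\ref{lem:basic}, each point lies on exactly one line of each direction.
Hence there are $q^5$ lines.

Color $r=\lfloor q/2\rfloor$ elements of $\F_q$ red and the others blue,
and give each point the color of its coordinate $x_1$.
A \textit{bridge} between lines $L$ and $L'$ is a line, different from both,
that meets one of them in a red point and the other in a blue point.
Two distinct lines share at most one point, so this forces $L\ne L'$.

\begin{Definition}
The graph $G_q$ has the lines as vertices, and two lines are adjacent if there is a bridge between them.
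\end{Definition}

We will use the following formula for walks of length three.

\begin{Lemma}\label{lem:walk}
Let $p_0,p_1,p_2,p_3$ be points, not necessarily distinct, each linked to the next.
Put $u_i=\pi(p_i-p_{i-1})$. Then
\[
 Q(p_3-p_0)=(u_1\wedge u_2)(u_2\wedge u_3).
\]
\end{Lemma}
\begin{proof}
Write $p_i=(x^{(i)},y^{(i)})$ and $a_i=x^{(i)}-x^{(i-1)}$. Summing \eqref{eq:link} along the walk gives
\[
 y^{(3)}-y^{(0)}=\sum_{i=1}^3x^{(i-1)}\times x^{(i)}
 =x^{(0)}\times x^{(3)}+(a_1+a_2)\times(a_2+a_3).
\]
The dot product with $x^{(3)}-x^{(0)}=a_1+a_2+a_3$ is $Q(p_3-p_0)=\det(a_1,a_2,a_3)$.
By \eqref{eq:third}, $a_i=(u_i,\pi(p_{i-1})\wedge u_i)=(u_i,\pi(p_i)\wedge u_i)$.
Subtracting $\pi(p_1)\wedge u_i$ from the last entry of each row $a_i$ is a column operation.
It leaves the rows $(u_1,0)$, $(u_2,0)$, $(u_3,u_2\wedge u_3)$.
\end{proof}

\begin{Lemma}\label{lem:bridge}
Suppose that a bridge $M$ meets $L$ in $L(a)$ and $L'$ in $L'(b)$. Then
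$e=v_L\wedge\pi(L'(b)-L(a))$ and $e'=v_{L'}\wedge\pi(L(a)-L'(b))$ are nonzero, and
\[
 Q(L(s)-L'(t))=-ee'(s-a)(t-b)\qquad\text{for all }s,t\in\F_q.
\]
In particular, $M$ is the only bridge between $L$ and $L'$.
\end{Lemma}
\begin{proof}
We have $\pi(L'(b)-L(a))=(b-a)v_M$ with $a\neq b$. Distinct lines through a point have
distinct directions, so $e,e'\ne0$. The formula is Lemma~\ref{lem:walk} for the walk
$L(s),L(a),L'(b),L'(t)$. It shows that $L$ and $L'$ determine $a$ and $b$, and hence $M$.
\end{proof}

\section{The spectrum}

This section holds for every $q$. Let $B$ be the matrix indexed by points with $B_{pp'}=1$
if $p,p'$ are linked and $B_{pp'}=0$ otherwise. We write $\one$ for an all-ones vector.

\begin{Lemma}\label{lem:link}
The eigenvalues of $B$ on $\one^\perp$ lie in $[-2q,2q]$.
\end{Lemma}
\begin{proof}
Put $w(p)=(x_3,\ x_1x_3-y_2,\ x_2x_3+y_1)$. Then $p\mapsto(\pi(p),w(p))$ is a bijection
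from $V$ to $\F_q^2\times\F_q^3$. For linked points with $\pi(p)=u$ and $\pi(p')=u'$,
Equations \eqref{eq:link} and \eqref{eq:third} give
\[
 w(p')-w(p)=(u\wedge u')\,(1,\ u_1+u_1',\ u_2+u_2').
\]
Fix a nontrivial additive character $\psi$ of $\F_q$. The space $\mathbb{C}^V$ is the orthogonal sum,
over $\xi\in\F_q^3$, of the spaces of functions $p\mapsto f(\pi(p))\,\psi(\xi\cdot w(p))$.
By the last display and Lemma~\ref{lem:basic}, $B$ preserves each summand and acts on $f$ by the Hermitian matrix
\[
 B_\xi(u,u')=\psi\big((u\wedge u')(\alpha+\ell(u+u'))\big),
\]
where $\alpha=\xi_1$ and $\ell(u)=\xi_2u_1+\xi_3u_2$.
The summand for $\xi=0$ contains $\one$, and $B_0$ is the all-ones matrix, which vanishes on $\one^\perp$.

Let $\xi\ne0$. After a linear substitution of determinant $1$ in $\F_q^2$,
we may assume that $\ell(u)=\beta u_2$ with $(\alpha,\beta)\ne(0,0)$.
For $u=(s,a)$ and $u'=(t,b)$ we then have
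\[
 B_\xi(u,u')=\psi\big(s\,h_a(b)-t\,h_b(a)\big),\qquad h_a(b)=b(\alpha+\beta a+\beta b).
\]
Each $h_a$ is a polynomial of degree $1$ or $2$, so it takes every value at most twice.
Put $\hat f(c,a)=\sum_sf(s,a)\psi(-cs)$. By Cauchy--Schwarz and Parseval,
\begin{align*}
 |f^*B_\xi f|&=\Big|\sum_{a,b}\overline{\hat f(h_a(b),a)}\,\hat f(h_b(a),b)\Big|
 \le\sum_{a,b}|\hat f(h_a(b),a)|^2\\
 &\le2\sum_{a,c}|\hat f(c,a)|^2=2q\|f\|^2. \qedhere
\end{align*}
\end{proof}

\begin{Proposition}\label{prop:spec}
The graph $G_q$ is a $\big(q^5,\ 2\lfloor q^2/4\rfloor(q-1)^2,\ 18q^2\big)$-graph.
\end{Proposition}
\begin{proof}
Let $C$ and $D$ be the $0/1$ matrices recording which pairs of distinct lines share a red point
and a blue point, respectively. Their row sums are $r(q-1)$ and $(q-r)(q-1)$.
As bridges are unique, the adjacency matrix of $G_q$ is
\[
 A=CD+DC.
\]
So $G_q$ is regular of degree $2r(q-r)(q-1)^2=2\lfloor q^2/4\rfloor(q-1)^2$.

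Let $N$ be the incidence matrix of points (rows) and lines (columns).
Then $NN^\top=qI+B-T$, where $T$ records the linked pairs with $x_1=x_1'$.
By Lemma~\ref{lem:basic}, $T$ is a direct sum of all-ones blocks, so it is positive semidefinite.
By Lemma~\ref{lem:link}, the eigenvalues of $NN^\top$ on $\one^\perp$ are therefore at most $3q$.
The same holds for $N^\top N$, since $N$ is square with all row and column sums equal to $q$.

Separating the red rows of $N$ from the blue ones writes
\[
 N^\top N=(C+rI)+(D+(q-r)I)
\]
as a sum of two positive semidefinite matrices. Hence $C$ and $D$, which preserve $\one^\perp$,
have norm at most $3q$ there, and $A$ has norm at most $18q^2$ there.
\end{proof}

\section{No cliques of size 4}\label{sec:K4}

To a $K_4$ we will attach a $4\times4$ matrix. Lemma~\ref{lem:walk} shows that it is
invertible, while a dimension count shows that it is not.

\begin{Proposition}\label{prop:K4}
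If $q\equiv2\pmod3$, then $G_q$ is $K_4$-free.
\end{Proposition}
\begin{proof}
Suppose that $L_1,\dots,L_4$ are pairwise adjacent. Throughout, $i,j,k,l$ denote distinct indices.
Let $p_{ij}=L_i(t_{ij})$ be the point where the bridge between $L_i$ and $L_j$ meets $L_i$,
and put $e_{ij}=v_{L_i}\wedge\pi(p_{ji}-p_{ij})$.
Then $t_{ij}$ and $t_{ji}$ have different colors. By Lemma~\ref{lem:bridge}, $e_{ij}\ne0$ and
\begin{align}
 Q(L_i(s)-L_j(t))=-e_{ij}e_{ji}(s-t_{ij})(t-t_{ji}). \label{eq:pair}
\end{align}
Compute $Q(p_{ik}-p_{jk})$ once by \eqref{eq:pair}, and once by Lemma~\ref{lem:walk}
for the walk $p_{ik},p_{ki},p_{kj},p_{jk}$ (Fig.~\ref{fig:walks}). This gives
\begin{align}
 -e_{ij}e_{ji}(t_{ik}-t_{ij})(t_{jk}-t_{ji})=e_{ki}e_{kj}(t_{ki}-t_{kj})^2. \label{eq:tri}
\end{align}

\begin{figure}[ht!]
\begin{center}
\begin{tikzpicture}[scale=.85, every node/.style={font=\small}]
\foreach \i in {0,...,5} {
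  \coordinate (v\i) at ({60*\i}:1.6);
  \fill (v\i) circle (2pt);
}
\draw[thick] (v0)--(v1) (v2)--(v3) (v4)--(v5);
\draw[dashed] (v1)--(v2) (v3)--(v4) (v5)--(v0);
\node[right] at (v0) {$p_{jk}$};
\node[above right] at (v1) {$p_{ji}$};
\node[above left] at (v2) {$p_{ij}$};
\node[left] at (v3) {$p_{ik}$};
\node[below left] at (v4) {$p_{ki}$};
\node[below right] at (v5) {$p_{kj}$};
\node at (150:0.95) {$L_i$};
\node at (30:0.95) {$L_j$};
\node at (270:0.95) {$L_k$};
\end{tikzpicture}
\end{center}
\caption{The two walks from $p_{ik}$ to $p_{jk}$. Bridges are dashed.}
\label{fig:walks}
\end{figure}

\textit{Step 1: the three points on each line are distinct.}
Suppose that $t_{ki}=t_{kj}$. The two cyclic shifts of \eqref{eq:tri} then have left side $0$,
so $t_{ij}=t_{ik}$ and $t_{ji}=t_{jk}$. Thus $t_{ij},t_{ji},t_{ki}$ have three different colors,
which is absurd. We may therefore define
\[
 \delta_{ij}=(t_{ij}-t_{ik})(t_{ij}-t_{il})\ne0,\qquad
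 m_{ij}=\frac{1}{e_{ij}e_{ji}\delta_{ij}\delta_{ji}},\qquad m_{ii}=0.
\]

\textit{Step 2: the symmetric matrix $(m_{ij})$ is invertible.}
Let $E$ be the product of all twelve $e_{ij}$, and let $\Delta=\Delta_1\Delta_2\Delta_3\Delta_4$, where
\[
 \Delta_k=(t_{ki}-t_{kj})^2(t_{ki}-t_{kl})^2(t_{kj}-t_{kl})^2=(t_{ki}-t_{kj})^2\,\delta_{kl}^2
\]
depends only on $k$. Fix a partition $\{i,j\},\{k,l\}$ of the indices, and put
$\varepsilon=e_{ij}e_{ji}e_{kl}e_{lk}$ and $\delta=\delta_{ij}\delta_{ji}\delta_{kl}\delta_{lk}$.
Multiplying \eqref{eq:tri} over the four triples $(i,j,k)$, $(i,j,l)$, $(k,l,i)$, $(k,l,j)$ yields
\[
 \varepsilon^2\delta=\frac{E}{\varepsilon}\cdot\frac{\Delta}{\delta^2},
 \qquad\text{that is,}\qquad (m_{ij}m_{kl})^3=\frac1{E\Delta}.
\]
Since $q\equiv2\pmod3$, cubing is injective on $\F_q$ and $3\ne0$.
So $X=m_{12}m_{34}$, $Y=m_{13}m_{24}$ and $Z=m_{14}m_{23}$ are equal, and
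\[
 \det(m_{ij})=X^2+Y^2+Z^2-2XY-2YZ-2ZX=-3X^2\ne0.
\]

\textit{Step 3: the matrix $(m_{ij})$ is singular.}
For fixed $i$, Step~1 shows that the system $\sum_{j\ne i}b_j=\sum_{j\ne i}b_jt_{ij}=0$ has rank $2$.
Direct substitution then gives:
\begin{align}
 \text{its solutions are exactly the multiples of }(1/\delta_{ij})_{j\ne i}. \label{eq:lagrange}
\end{align}
The eight functions $p\mapsto Q(p-L_j(t))$ on $V$, with $1\le j\le4$ and $t\in\{0,1\}$,
lie in the span of $Q$, five linear coordinates, and the constant $1$.
So there are $c_{jt}\in\F_q$, not all zero, with
\[
 \sum_{j,t}c_{jt}\,Q(p-L_j(t))=0\qquad\text{for all }p\in V.
\]
The polynomials $g_j(z)=\sum_tc_{jt}(t-z)$ have degree at most $1$ and are not all zero.
Take $p=L_i(s)$. The terms with $j=i$ vanish, and \eqref{eq:pair} turns the rest into
\[
 \sum_{j\ne i}e_{ij}e_{ji}\,g_j(t_{ji})\,(s-t_{ij})=0\qquad\text{for all }s\in\F_q.
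\]
By \eqref{eq:lagrange}, there are $\mu_1,\dots,\mu_4$ with
$e_{ij}e_{ji}\,g_j(t_{ji})=\mu_i/\delta_{ij}$ for all $i\neq j$.
They are not all zero, as otherwise every $g_j$ would have three roots.
Since $g_j$ has degree at most $1$, a second use of \eqref{eq:lagrange} gives, for each $j$,
\[
 0=\sum_{i\ne j}\frac{g_j(t_{ji})}{\delta_{ji}}=\sum_{i\ne j}\mu_im_{ij}.
\]
This contradicts Step~2.
\end{proof}

Propositions \ref{prop:spec} and \ref{prop:K4} prove Theorem~\ref{thm:main}.
Its last sentence follows by letting $q$ run through the odd powers of $2$, for example.

\section{Conclusion}

The congruence $q\equiv2\pmod3$ is used only at the end of Step~2.
If $\F_q$ contains a cube root of unity $\omega\ne1$, then $X:Y:Z=1:\omega:\omega^2$
has equal cubes and makes the determinant vanish, so the contradiction disappears.
For $k=5$, the upper bound calls for about $q^7$ vertices and degree about $q^6$.
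We do not know whether Lemma~\ref{lem:walk} has an analogue that would serve there.

\appendix

\section{The relation to the split Cayley hexagon}\label{app}

Nothing above depends on this appendix. In the coordinates $X_0,\dots,X_6$ of
\cite[Appendix A]{HIV}, the map
\[
 p=(x,y)\mapsto(x_1,\ x_2,\ Q(p),\ -x_3,\ -y_1,\ -y_2,\ 1)
\]
identifies $V$ with the points of the hexagon $H(q)$ that have $X_6\ne0$.
Equation \eqref{eq:link} becomes the three equations for its lines that involve the index $6$.
Our lines are the lines of $H(q)$ opposite a fixed line, and so they are the vertices used in \cite{HIV}.
There the colors are assigned to the $q+1$ values of $X_0:X_6$.
The graph $G_q$ arises by discarding the value with $X_6=0$.
Proposition~\ref{prop:K4} is thus a direct proof of the case of
\cite[Remark 3.7.13]{HVM} that the theorem requires.

\end{document}
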